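\documentclass[11pt]{article}
\usepackage[a4paper,textwidth=155mm,top=27mm,bottom=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\usepackage[colorlinks,linkcolor=brown,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\bm 1}
\newcommand{\uu}{\widehat{\bm u}}
\newcommand{\Ld}{\bm L^{\dagger}}

\title{A short proof of the Bradley--Terry error bound\\ under general comparison graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bradley--Terry model describes pairwise comparisons through one latent utility per object. Han, Luo, and Xu recently bounded the pairwise error of its maximum likelihood estimator (MLE) on a general comparison graph by an effective-resistance term plus a spectral-gap term. In this work, we give a short proof of their theorem. Adding a small constant to the entries of the Laplacian pseudoinverse makes them nonnegative, and the product rule for the Laplacian then controls the nonlinear part of the score equation. The only other tools are Bernstein's inequality and Brouwer's fixed point theorem. The proof gives explicit constants and needs no assumption on the dynamic range. With one more concentration inequality, it also removes a logarithmic factor from both the hypothesis and the remainder, so that the spectral gap need only be of the optimal order $\log n$.
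\end{abstract}

\section{Introduction}\label{sec:intro}

Tournaments, preference surveys, and evaluations of language models all produce data in which objects are judged two at a time. The Bradley--Terry (BT) model \cite{Zer29,BT52} explains such data by giving each of $n$ objects a utility $u_i$ and letting $i$ beat $j$ with probability
\[
\sigma(u_i-u_j),\qquad \sigma(t)\coloneqq \frac{1}{1+e^{-t}}.
\]
How well the MLE $\uu$ recovers the true utilities $\bm u^*$ depends on the graph of compared pairs. This article concerns bounds that hold for all utility differences at once, on graphs whose degrees may be arbitrarily uneven.

\paragraph{Related work.}
Simons and Yao \cite{SY99} proved uniform consistency on the complete graph. Sparse Erd\H{o}s--R\'enyi graphs were treated in \cite{CFMW19,HYTC20,CGZ22}. On general graphs, the bounds in \cite{LSR22,YCOM24} involve the degrees as well as the spectral gap, and those in \cite{HXC23} involve expansion properties. Effective resistance entered the subject in \cite{HOS19}, and Chen \cite{Che23} used it to bound pairwise errors of the MLE under an additional compatibility condition.

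Han, Luo, and Xu \cite[Theorem~4.1]{HLX26} removed that condition. Let $\lambda$ and $R_{ij}$ be the spectral gap and the effective resistances of the comparison graph weighted by Fisher information. Suppose that $\lambda=\omega((\log n)^2)$ and that the dynamic range of $\bm u^*$ is at most a fixed number $\kappa$. Their theorem says that for all large $n$, with probability at least $1-n^{-2}$, the MLE exists uniquely and
\begin{equation}\label{eq:hlx}
\bigl|(\widehat u_i-\widehat u_j)-(u_i^*-u_j^*)\bigr|\lesssim \sqrt{e^{\kappa}R_{ij}\log n}+\frac{e^{\kappa}(\log n)^2}{\lambda}\qquad\text{for all } i\ne j.
\end{equation}
Theirs is the only proof of \eqref{eq:hlx} that we know. At about the same time, Yang and Ma \cite{YM26} used a level-set argument to obtain a uniform error of order $(\log n)^{3/2}/\sqrt{\lambda}$ when $\lambda\gtrsim\log n$, up to factors depending on $\kappa$. Their result also covers Rank Centrality and adaptively augmented designs, but it has no pair-specific term and does not imply \eqref{eq:hlx}.

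\paragraph{Main results.}
Our main contribution is a simpler proof of \eqref{eq:hlx}, which we state without the factors $e^\kappa$ as Theorem~\ref{thm:main}. The proof rests on the fact that the Laplacian has an entrywise \emph{nonnegative} generalized inverse with row sums $(1+\log n)/\lambda$. Such an inverse preserves inequalities between vectors. Applying it to the product rule for the Laplacian gives one inequality (Lemma~\ref{lem:energy}), which we use once for the linearized error and once for the remainder. A fixed point argument then produces the MLE together with its error bound.

This replaces several separate steps of \cite{HLX26}: the existence proof through Cheeger's inequality, the surrogate likelihood, the comparison with a data-dependent network, the level-set and leverage estimates for voltages in that network, and the closing bootstrap. It also leads to a stronger result. Theorem~\ref{thm:sharp} requires only $\lambda\ge C\log n$ and has a remainder of order $(\log n)/\lambda$.

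Several ingredients are borrowed. The linearization and its bound by effective resistance follow \cite{Che23,HLX26}. Our computation of the mean energy of the linearized error amounts to an identity of Devriendt and Lambiotte \cite{DL22}, whose relevance here was recognized in \cite{HLX26}. The heat-kernel formula for the Green's function is classical \cite{CY00}; see \cite{Bev16} for its relation to nonnegative occupation times and \cite{KM11} for related $\ell_1$ bounds. Solving a score equation by Brouwer's theorem is a known device \cite{RWRY11}, used for BT models with covariates in \cite{LX26}, and our Taylor estimate is the self-concordance bound of \cite{Bac10}. Finally, controlling a supremum norm and an energy together, through the product rule for a square, is modeled on Tevzadze's fixed point argument for quadratic backward stochastic differential equations \cite{Tev08}.

\paragraph{Organization and notation.}
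Section~\ref{sec:setup} defines the model, and Section~\ref{sec:en} proves the two facts about networks that we need. The theorems are stated in Section~\ref{sec:theory} and proved in Section~\ref{sec:proofs}, and Section~\ref{sec:con} concludes. Inequalities between vectors are componentwise, as are $|\bm f|$, $\bm f^2$, and the product $\bm f\odot\bm g$. A vector is \emph{centered} if its entries sum to zero, and $\bm\Pi\coloneqq\one\one^\top/n$. We write $\lesssim$ for an inequality up to an absolute constant, and $a_n=\omega(b_n)$ when $a_n/b_n\to\infty$.

\section{Problem setup}\label{sec:setup}

Let $n\ge3$, and suppose objects $i\neq j$ are compared $m_{ij}=m_{ji}\ge0$ times. We assume that the graph $\G$ formed by the pairs with $m_{ij}>0$ is connected. Put $\bm x_{ij}\coloneqq\bm e_i-\bm e_j$, where $\bm e_i$ is the $i$th standard basis vector. The true utility vector $\bm u^*$ is centered, and its dynamic range is $\kappa\coloneqq\max_{i,j}(u_i^*-u_j^*)$. All comparisons are independent, and $i$ wins each comparison against $j$ with probability $\sigma(\bm x_{ij}^\top\bm u^*)$.

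If $Y_{ij}$ counts the wins of $i$ over $j$, the log-likelihood and the score are
\begin{align}
l(\bm u)&=\sum_{i<j}\Bigl[Y_{ij}\,\bm x_{ij}^\top\bm u-m_{ij}\log\bigl(1+e^{\bm x_{ij}^\top\bm u}\bigr)\Bigr],\notag\\
\nabla l(\bm u)&=\sum_{i<j}\bigl[Y_{ij}-m_{ij}\,\sigma(\bm x_{ij}^\top\bm u)\bigr]\bm x_{ij}.\label{eq:score}
\end{align}
The MLE $\uu$ is the maximizer of $l$ over centered vectors, when one exists. Since $\G$ is connected, $l$ is strictly concave on the centered vectors. Hence \emph{any centered zero of the score is the unique MLE}. We denote the largest pairwise error by
\[
\Delta_n\coloneqq\max_{i\ne j}\bigl|(\widehat u_i-\widehat u_j)-(u_i^*-u_j^*)\bigr|.
\]

\section{Electrical networks}\label{sec:en}

\subsection{Spectral gap and effective resistance}

Give the pair $\{i,j\}$ the conductance $w_{ij}\coloneqq m_{ij}\sigma'(\bm x_{ij}^\top\bm u^*)$, which is symmetric in $i$ and $j$, and set $w_{ii}=0$. This is the network called $\G_n^*$ in \cite{HLX26}. Its Laplacian is
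\[
\bm L\coloneqq\sum_{i<j}w_{ij}\bm x_{ij}\bm x_{ij}^\top,\qquad\text{that is,}\qquad (\bm L\bm f)_k=\sum_{\ell}w_{k\ell}(f_k-f_\ell).
\]
The spectral gap $\lambda>0$ is the second smallest eigenvalue of $\bm L$. The pseudoinverse $\Ld$, also called the Green's function, satisfies $\bm L\Ld=\Ld\bm L=\bm I-\bm\Pi$ and has spectral norm $1/\lambda$. The effective resistance between $i$ and $j$ is
\begin{equation}\label{eq:res}
R_{ij}\coloneqq\bm x_{ij}^\top\Ld\bm x_{ij}\le\frac2\lambda .
\end{equation}

\subsection{A nonnegative Green's function}

Define
\[
\tau\coloneqq\frac{1+\log n}{\lambda},\qquad \bm K\coloneqq\Ld+\tau\bm\Pi,\qquad\text{so that}\qquad \bm K\one=\tau\one,\quad \bm K\bm L=\bm I-\bm\Pi .
\]

\begin{lemma}[Positivity]\label{lem:pos}
Every entry of $\bm K$ is nonnegative.
\end{lemma}

\begin{proof}
By the spectral theorem, $\Ld=\int_0^\infty(e^{-t\bm L}-\bm\Pi)\,dt$, and the integrand has spectral norm $e^{-\lambda t}$. Also, $e^{-t\bm L}=e^{-td}e^{t(d\bm I-\bm L)}$ has nonnegative entries, because $d\bm I-\bm L$ does for $d=\max_k L_{kk}$. Each entry of the integrand is therefore at least $-\min\{1/n,e^{-\lambda t}\}$, and
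\[
L^\dagger_{ij}\ge-\int_0^\infty\min\{1/n,e^{-\lambda t}\}\,dt=-\frac{1+\log n}{n\lambda}=-\frac{\tau}{n}.\qedhere
\]
\end{proof}

We will use Lemma~\ref{lem:pos} freely in the form: $\bm f\le\bm g$ implies $\bm K\bm f\le\bm K\bm g$. The \emph{local energy} (or carr\'e du champ) of $\bm f\in\R^n$ is the vector $\Gamma(\bm f)$ with entries
\[
\Gamma(\bm f)_k\coloneqq\sum_{\ell}w_{k\ell}(f_k-f_\ell)^2 .
\]

\begin{lemma}[Energy inequality]\label{lem:energy}
For every $\bm f\in\R^n$,
\[
\bm K\,\Gamma(\bm f)\le 2\bm K(\bm f\odot\bm L\bm f)+\frac{\|\bm f\|_2^2}{n}\,\one .
\]
\end{lemma}

\begin{proof}
The identity $(f_k-f_\ell)^2=2f_k(f_k-f_\ell)-(f_k^2-f_\ell^2)$ gives the product rule $\Gamma(\bm f)=2\bm f\odot\bm L\bm f-\bm L(\bm f^2)$. Multiply by $\bm K$ and use $-\bm K\bm L(\bm f^2)=\bm\Pi(\bm f^2)-\bm f^2\le\bm\Pi(\bm f^2)$.
\end{proof}

\section{Asymptotic theory}\label{sec:theory}

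\subsection{Main results}

The following statements hold for every $n\geq 3$ and every centered $\bm u^*$. We have not optimized the constants.

\begin{theorem}[Uniform consistency]\label{thm:main}
Suppose $\lambda\ge2500(\log n)^2$. With probability at least $1-n^{-2}$, the MLE exists uniquely and
\begin{equation}\label{eq:main}
\bigl|(\widehat u_i-\widehat u_j)-(u_i^*-u_j^*)\bigr|\le3\sqrt{R_{ij}\log n}+\frac{270(\log n)^2}{\lambda}\qquad\text{for all }i\ne j.
\end{equation}
\end{theorem}

This contains \cite[Theorem~4.1]{HLX26} in full. Indeed, if $\lambda=\omega((\log n)^2)$, then the hypothesis holds for all large $n$, and \eqref{eq:main} implies \eqref{eq:hlx} because $e^\kappa\ge1$. Their bound on $\Delta_n$ follows by maximizing over pairs and using \eqref{eq:res}:
\[
\Delta_n\le3\sqrt{\max_{i\ne j}R_{ij}\log n}+\frac{270(\log n)^2}{\lambda}\le 3\sqrt{\frac{2\log n}{\lambda}}+\frac{270(\log n)^2}{\lambda}=o(1).
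\]

One of the two logarithms in the remainder comes from bounding the noise edge by edge. Concentrating the edges jointly removes it.

\begin{theorem}[Sharper remainder]\label{thm:sharp}
Suppose $\lambda\ge10^4\log n$. With probability at least $1-n^{-2}$, the MLE exists uniquely and
\[
\bigl|(\widehat u_i-\widehat u_j)-(u_i^*-u_j^*)\bigr|\le3\sqrt{R_{ij}\log n}+\frac{600\log n}{\lambda}\qquad\text{for all }i\ne j.
\]
In particular, $\Delta_n\le11\sqrt{(\log n)/\lambda}$.
\end{theorem}

The proof of Theorem~\ref{thm:main} does not use Theorem~\ref{thm:sharp}. The last assertion improves the bound of \cite{YM26} for the MLE on a fixed design by a factor of $\log n$.

\subsection{Examples}

We first apply Theorem~\ref{thm:sharp} to random designs with independent edges.

\begin{corollary}[Heterogeneous random graphs]\label{cor:er}
Let $m_{ij}\sim\operatorname{Bernoulli}(p_{ij})$ independently for $i<j$, and put $p\coloneqq\min_{i<j}p_{ij}$. If $np\ge8\cdot10^4e^\kappa\log n$, then with probability at least $1-2n^{-2}$ the MLE exists uniquely and $\Delta_n\le32\sqrt{e^\kappa(\log n)/(np)}$.
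\end{corollary}

For bounded $\kappa$, the density requirement and the rate thus match those for the homogeneous Erd\H{o}s--R\'enyi graph \cite{CGZ22}, however much the $p_{ij}$ exceed $p$.

\begin{remark}[The order $\log n$ is necessary]
Take $\bm u^*=\bm 0$, and let $\G$ be a star with $m=\lfloor\log n\rfloor$ comparisons on each edge, so that $\lambda=m/4$. Independently, each leaf loses all its comparisons with probability $2^{-m}\ge n^{-\log2}$. With probability tending to one, some leaf does so, and then the score has no zero and the MLE does not exist. Hence only the constant in the hypothesis of Theorem~\ref{thm:sharp} can be improved.
\end{remark}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\subsubsection{Proof sketch}

Define the linearized error
\[
\bm z\coloneqq\Ld\nabla l(\bm u^*).
\]
We look for the MLE in the form $\bm u^*+\bm z+\bm r$. The score equation then equates $-\bm L\bm r$ with a Taylor remainder that is dominated by $\Gamma(\bm z+\bm r)$. We measure $\bm r$ by the largest entry of $\bm K|\bm L\bm r|$. By Lemma~\ref{lem:energy}, $\bm K\,\Gamma(\bm r)$ is quadratic in this quantity, so the equation has a small solution whenever $\bm K\,\Gamma(\bm z)$ is small. The same lemma bounds the expectation of $\bm K\,\Gamma(\bm z)$.

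\subsubsection{Full proof}

\paragraph{Analysis of $\bm z$.}
This step uses only $\lambda\ge200\log n$. Index the individual comparisons by $c$. If $c$ is a comparison between $i<j$, put $\bm x_c\coloneqq\bm x_{ij}$ and $\xi_c\coloneqq\mathbb I\{i\text{ wins }c\}-\sigma(\bm x_c^\top\bm u^*)$. The $\xi_c$ are independent and have mean zero, with $|\xi_c|\le1$ and $\E\xi_c^2=\sigma'(\bm x_c^\top\bm u^*)$. By \eqref{eq:score},
\begin{equation}\label{eq:z}
\bm z=\sum_c\xi_c\Ld\bm x_c,\qquad \E[\bm z\bm z^\top]=\Ld\bm L\Ld=\Ld .
\end{equation}
So $z_i-z_j$ is a sum of independent mean-zero terms with total variance $R_{ij}$. By Cauchy--Schwarz and \eqref{eq:res}, each term is at most $|\bm x_{ij}^\top\Ld\bm x_c|\le b\coloneqq\sqrt{2R_{ij}/\lambda}$ in absolute value. Take $s=3\sqrt{R_{ij}\log n}$, for which $bs\le0.3R_{ij}$. Bernstein's inequality \cite[Section~2.8]{BLM13} gives
\[
\P(|z_i-z_j|\geq s)\le2\exp\Bigl(-\frac{s^2}{2R_{ij}+2bs/3}\Bigr)\le2n^{-4}.
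\]
By a union bound over the $\binom n2$ pairs, with probability at least $1-n^{-2}+n^{-3}$,
\begin{equation}\label{eq:event}
|z_i-z_j|\le3\sqrt{R_{ij}\log n}\le\tfrac12\qquad\text{for all }i\ne j .
\end{equation}

Next, \eqref{eq:z} gives $\E[z_k(\bm L\bm z)_k]=(\bm L\Ld)_{kk}\le1$ and $\E\|\bm z\|_2^2=\operatorname{tr}\Ld\le n/\lambda$. Taking expectations in Lemma~\ref{lem:energy}, we obtain
\begin{equation}\label{eq:mean}
\bm K\,\E\Gamma(\bm z)\le\Bigl(2\tau+\frac1\lambda\Bigr)\one\le\frac{5\log n}{\lambda}\,\one .
\end{equation}
Since $R_{ij}=\E(z_i-z_j)^2$, on the event \eqref{eq:event} we have $\Gamma(\bm z)\le9(\log n)\,\E\Gamma(\bm z)$, and hence
\begin{equation}\label{eq:energyz}
\bm K\,\Gamma(\bm z)\le\frac{45(\log n)^2}{\lambda}\,\one .
\end{equation}

\paragraph{Analysis of $\bm r$.}
This step is deterministic.

\begin{proposition}\label{prop:fix}
Suppose $\max_{i,j}|z_i-z_j|\le1/2$ and $\bm K\,\Gamma(\bm z)\le\varepsilon\one$, where $0<\varepsilon\le1/54$. Then the MLE exists uniquely and $\|\uu-\bm u^*-\bm z\|_\infty\le3\varepsilon$.
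\end{proposition}

\begin{proof}
Since $|\sigma''|\le\sigma'$, the function $\log\sigma'$ is $1$-Lipschitz, and so $|\sigma''(a+t)|\le e^{|t|}\sigma'(a)$. Integrating twice, we find for $|t|\le1$ that
\[
|\sigma(a+t)-\sigma(a)-\sigma'(a)t|\le(e^{|t|}-1-|t|)\,\sigma'(a)\le t^2\sigma'(a).
\]
Define $\bm N(\bm h)\coloneqq\nabla l(\bm u^*+\bm h)-\nabla l(\bm u^*)+\bm L\bm h$. This vector is centered and depends continuously on $\bm h$. Applying the last display to each term of \eqref{eq:score} gives
\begin{equation}\label{eq:taylor}
|\bm N(\bm h)|\le\Gamma(\bm h)\qquad\text{whenever }\max_{i,j}|h_i-h_j|\le1 .
\end{equation}

Consider the set and the map
\[
\mathcal B\coloneqq\bigl\{\bm r\text{ centered}:\ \bm K|\bm L\bm r|\le3\varepsilon\one\bigr\},\qquad \Phi(\bm r)\coloneqq\Ld\bm N(\bm z+\bm r).
\]
The set $\mathcal B$ is closed and contains $\bm 0$, and it is convex by Lemma~\ref{lem:pos}. For $\bm r\in\mathcal B$ we have
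\[
|\bm r|=|\bm K\bm L\bm r|\le\bm K|\bm L\bm r|\le3\varepsilon\one,
\]
so $\mathcal B$ is compact. Moreover, Lemma~\ref{lem:energy} yields
\[
\bm K\,\Gamma(\bm r)\le2\|\bm r\|_\infty\bm K|\bm L\bm r|+\|\bm r\|_\infty^2\one\le27\varepsilon^2\one .
\]
Any two entries of $\bm z+\bm r$ differ by at most $1/2+6\varepsilon\le1$. Using \eqref{eq:taylor} and $\Gamma(\bm z+\bm r)\le2\Gamma(\bm z)+2\Gamma(\bm r)$, we get
\[
\bm K|\bm L\Phi(\bm r)|=\bm K|\bm N(\bm z+\bm r)|\le2\bm K\,\Gamma(\bm z)+2\bm K\,\Gamma(\bm r)\le(2\varepsilon+54\varepsilon^2)\one\le3\varepsilon\one .
\]
Thus $\Phi$ maps $\mathcal B$ continuously into itself, and by Brouwer's theorem it has a fixed point $\bm r\in\mathcal B$. For this point $\bm N(\bm z+\bm r)=\bm L\bm r$. As $\nabla l(\bm u^*)=\bm L\bm z$, it follows that
\[
\nabla l(\bm u^*+\bm z+\bm r)=\bm L\bm z-\bm L(\bm z+\bm r)+\bm N(\bm z+\bm r)=\bm 0 .
\]
The centered vector $\bm u^*+\bm z+\bm r$ is therefore the unique MLE, and $\|\bm r\|_\infty\le3\varepsilon$.
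\end{proof}

To finish the proof of Theorem~\ref{thm:main}, take $\varepsilon=45(\log n)^2/\lambda\le45/2500<1/54$. On the event \eqref{eq:event}, Proposition~\ref{prop:fix} applies by \eqref{eq:energyz}. The error for the pair $(i,j)$ is then at most $|z_i-z_j|+6\varepsilon$, which gives \eqref{eq:main}.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Only \eqref{eq:energyz} has to be improved. We use Talagrand's inequality in the version of Klein and Rio \cite[Theorem~1.1]{KR05}, applied to a countable dense set of unit linear functionals. Let $\bm X_c$ be finitely many independent mean-zero random vectors in a Euclidean space, with $\|\bm X_c\|_2\le b$. Suppose the covariance matrix of their sum has spectral norm at most $V$. Then $Z\coloneqq\|\sum_c\bm X_c\|_2$ satisfies
\begin{equation}\label{eq:kr}
\P(Z\ge\E Z+s)\le\exp\Bigl(-\frac{s^2}{2V+4b\,\E Z+3bs}\Bigr),\qquad s>0 .
\end{equation}

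Put $\rho\coloneqq\sqrt{(\log n)/\lambda}\le1/100$, and fix a vertex $i$. Let $\bm A$ be the matrix with rows $\sqrt{K_{ik}w_{k\ell}}\,\bm x_{k\ell}^\top$, indexed by ordered pairs $k\ne\ell$. Since $K_{ik}\le1/\lambda+\tau/n\le2/\lambda$, every $\bm f$ satisfies
\[
\|\bm A\bm f\|_2^2=(\bm K\,\Gamma(\bm f))_i\le\frac2\lambda\sum_k\Gamma(\bm f)_k=\frac4\lambda\,\bm f^\top\bm L\bm f .
\]
Take $\bm X_c=\xi_c\bm A\Ld\bm x_c$, so that $Z^2=(\bm K\,\Gamma(\bm z))_i$ by \eqref{eq:z}. The last display gives
\[
\|\bm X_c\|_2^2\le\frac4\lambda\,\bm x_c^\top\Ld\bm x_c\le\frac{8}{\lambda^2},\qquad
\|\bm A\Ld\bm A^\top\|_2=\|\bm A(\Ld)^{1/2}\|_2^2\le\frac4\lambda .
\]
We may therefore take $b=3/\lambda$ and $V=4/\lambda$. By \eqref{eq:mean}, $\E Z\le(\E Z^2)^{1/2}\le3\rho$. For $s=7\rho$, the denominator in \eqref{eq:kr} is at most $(8+99\rho)/\lambda\le9/\lambda$, so $\P(Z\ge10\rho)\le n^{-49/9}\le n^{-5}$.

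A union bound over $i$ shows that, with probability at least $1-n^{-2}+n^{-3}-n^{-4}\geq 1-n^{-2}$, both \eqref{eq:event} and $\bm K\,\Gamma(\bm z)\le100\rho^2\one$ hold. Proposition~\ref{prop:fix} with $\varepsilon=100\rho^2\le1/100$ now gives the pairwise bound. Finally, \eqref{eq:res} yields $\Delta_n\le3\sqrt2\,\rho+600\rho^2\le11\rho$.\qed

\subsection{Proof of Corollary~\ref{cor:er}}

The matrix Chernoff inequality \cite[Theorem~1.1 and Remark~5.3]{Tro12} concerns a sum of independent positive semidefinite $d\times d$ matrices, each of norm at most $B$. If the expected sum has smallest eigenvalue $\mu$, then the sum has smallest eigenvalue at least $\mu/2$ with probability at least $1-de^{-\mu/(8B)}$. Apply this on the centered vectors to $\bm L_0\coloneqq\sum_{i<j}m_{ij}\bm x_{ij}\bm x_{ij}^\top$, with $B=2$ and $\mu\ge np$. It shows that $\bm L_0$ has spectral gap at least $np/2$ with probability at least $1-n^{-2}$. Since $\sigma'(t)\ge e^{-|t|}/4$, we have $\bm L\succeq\bm L_0/(4e^\kappa)$, and so $\lambda\ge np/(8e^\kappa)\ge10^4\log n$. Now apply Theorem~\ref{thm:sharp} conditionally on the design.\qed

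\section{Conclusion and future work}\label{sec:con}

We have derived the error bound of Han, Luo, and Xu from the positivity of a shifted Green's function and the product rule for the Laplacian. The deterministic step uses the logistic link only through concavity of the log-likelihood and the Taylor estimate \eqref{eq:taylor}, which suggests trying it on other comparison models.

The size of the remainder is not completely settled. The bipartite example in \cite{HLX26} shows that a term of order $1/\lambda$ is needed, while Theorem~\ref{thm:sharp} gives $(\log n)/\lambda$. We do not know whether the remaining logarithm is necessary for pairs of small effective resistance.

\end{document}
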